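\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\imra}{\looparrowright}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[The immersion criterion for punctured $4$-manifolds]{An elementary proof of the immersion criterion for punctured $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman, Kasprowski, Kreck and Teichner determined when a punctured closed $4$-manifold immerses into another closed $4$-manifold. We give a short proof of their criterion that assumes no immersion theory. One formula with sawtooth functions takes the place of Phillips' submersion theorem.
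\end{abstract}
\maketitle

\section{Introduction}

All manifolds below are smooth, of positive dimension and without boundary. For a closed connected manifold $M$, let $M_*$ be the complement of a point. Freedman, Kasprowski, Kreck and Teichner \cite{FKKT} compare closed $4$-manifolds by writing $M\le N$ when there is an immersion $M_*\imra N$. Their main theorem, on which their computations of this order rest, translates the relation into homotopy theory.

To state it, write $w_i(M)$ for the Stiefel--Whitney classes of the stable normal bundle. Let $P_2M$ be the Postnikov $2$-type, obtained from $M$ by attaching cells of dimension $\ge4$ so that $\pi_k(P_2M)=0$ for $k\ge3$. The inclusions $M_*\subset M\subset P_2M$ identify fundamental groups and cohomology in degrees $\le2$, so $w_1(M)$ and $w_2(M)$ are defined on all three spaces.

\begin{thm}[{\cite[Theorem 1.9]{FKKT}}]\label{thm:short}
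Let $M,N$ be closed connected $4$-manifolds. A homomorphism $\varphi\colon\pi_1M\to\pi_1N$ is induced by an immersion $M_*\imra N$ if and only if it is induced by a map $P_2M\to P_2N$ that pulls back $w_i(N)$ to $w_i(M)$ for $i=1,2$.
\end{thm}

We prove this in its extended form with five equivalent conditions, \cite[Theorem~3.2]{FKKT}, which is Theorem~\ref{thm:main} below. The difficulty lies in one step, the passage from a map of tangent bundles to an immersion. In \cite{FKKT} that step is a citation of Phillips' submersion theorem \cite{Phi}, and the rest is a brief exercise in obstruction theory. Our contribution is a direct proof of the difficult step, valid in all dimensions.

\begin{thm}\label{thm:imm}
Let $M$ be a closed connected manifold and $N$ any manifold. If a map $f\colon M_*\to N$ is covered by a fibrewise injective bundle map $F\colon TM_*\to TN$, then $f$ is homotopic to an immersion.
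\end{thm}

\subsection{The idea}
Embed $M$ and $N$ in Euclidean spaces and write $f(x)=A(x)x+b(x)$, where the matrix $A(x)$ extends $F_x$. If $A$ and $b$ had small derivatives, then $df$ would be close to $F$ and hence injective. So it is enough to make the derivatives of finitely many real functions small without changing their values much.

This is easy if we allow jumps: subtracting a fine sawtooth turns a function into a staircase. We spread the sawtooth over a partition of unity and give each piece a different phase. The jumps then lie in \emph{disjoint} small cells, so a spine of $M_*$ can be pushed off all of them at once. Finally, $M_*$ embeds in every neighbourhood of its spine.

\subsection{Earlier work}
Theorem~\ref{thm:imm} is classical. Besides the handle-by-handle covering homotopy method of \cite{Phi}, there are approaches to immersion theory through removal of singularities \cite{GE} and through the compression theorem \cite{RS}.

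Closest to ours is the holonomic approximation of Eliashberg and Mishachev \cite{EM}. From them we take the plan of approximating $(f,F)$ near a displaced spine and then compressing. Their proof is an induction over skeleta, which requires a relative theorem for cubes. That theorem is proved by a second induction, over the directions in a cube, by interpolating between families of local solutions \cite[Section~1.3]{EM}. Massot and Theilli\`ere \cite{MT} keep the first induction and replace the second by an ampleness computation and Gromov's convex integration theorem.

Here the approximating function is written down first, by one global formula, and the spine is moved afterwards. As a result we never use a cell structure on the spine, and we need no relative statement, no families and no interpolation. We obtain existence only, which is all that Theorem~\ref{thm:short} requires, whereas these sources also treat parameters.

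Some other ingredients have precedents. For a segment in the plane, Lemma~\ref{lem:flat} is the well-known mountain path example, see \cite{MT}. Affine functions with slowly varying coefficients appear in the planar example of \cite[Section~3.2]{AG}. Fast oscillations with slowly varying amplitude go back to Nash \cite{Nas}, and Alberti \cite{Alb} prescribes gradients off a set of small measure. We have not found the staggered formula \eqref{eq:saw}, or this use of it, in the literature.

\subsection*{Outline}
Section~\ref{sec:construction} proves Theorem~\ref{thm:imm}. Section~\ref{sec:criterion} supplies the obstruction theory, essentially as in \cite{FKKT}, and deduces Theorem~\ref{thm:short}. Only textbook facts from differential and algebraic topology are assumed.

\section{Construction of immersions}\label{sec:construction}

Let $X\subset\R^q$ be an $n$-dimensional submanifold. Distances and lengths of vectors are Euclidean, and differentials carry the operator norm.

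\begin{lem}\label{lem:flat}
Let $K\subset X$ be compact and nowhere dense, with an open neighbourhood $U\subset X$. Let $u\colon X\to\R^d$ be continuous and let $\eps>0$. Then there are a diffeomorphism $\psi$ of $X$ isotopic to the identity, an open set $W$ with $\psi(K)\subset W\subset U$, and a smooth map $v\colon W\to\R^d$ such that
\[
|v-u|<\eps\quad\text{and}\quad|dv|<\eps\quad\text{on }W.
\]
\end{lem}

\begin{proof}
After a uniform approximation, $u$ is smooth. It suffices to treat $d=1$. Indeed, we can apply that case, with $\eps/d$, to the coordinates of $u$ in turn, each time replacing $(K,U)$ by $(\psi(K),W)$. The functions already constructed are only restricted to smaller sets, so their estimates persist.

Choose a compact neighbourhood $L\subset U$ of $K$, and $\delta>0$ such that every point of $X$ within distance $\delta$ of $K$ lies in $\Int L$. Consider the compact set
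\[
C=\{x\in L:|du_x|\ge\eps/2\}.
\]
If $C$ is empty, take $v=u$, $W=\Int L$ and $\psi=\mathrm{id}$. Otherwise, since $du\neq0$ on $C$, we can cover $C$ by open sets $Q_1,\dots,Q_m$ of diameter $<\delta$, each identified with a product of bounded open intervals by a chart whose last coordinate is $u$. Choose smooth functions $\rho_i\ge0$ with compact support in $Q_i$ such that $\sum\rho_i\le1$ on $X$ and $\sum\rho_i=1$ on $C$. For $k\in\Z$, define $Q_k$ and $\rho_k$ by reading the index modulo $m$.

\smallskip
\emph{The function.} For $\lambda>0$, let $s_i(t)\in[0,m\lambda)$ be the remainder of $t-i\lambda$ modulo $m\lambda$. This sawtooth jumps at the points $k\lambda$ with $k\equiv i\pmod m$ and has derivative $1$ elsewhere. Put
\begin{equation}\label{eq:saw}
v=u-\sum_{i=1}^m\rho_i\cdot s_i(u).
\end{equation}
Then $v$ is smooth outside the union $J$ of the compact sets
\[
J_k=\supp\rho_k\cap\{u=k\lambda\},\qquad k\in\Z.
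\]
Only finitely many $J_k$ are nonempty, so $W=\Int L\smallsetminus J$ is open. On $W$ we have $|v-u|\le m\lambda$ and
\[
dv=\Bigl(1-\sum_{i=1}^m\rho_i\Bigr)du-\sum_{i=1}^m s_i(u)\,d\rho_i.
\]
The first term vanishes on $C$ and has norm $<\eps/2$ on $L\smallsetminus C$. The second has norm at most $m\lambda\sum_i\sup|d\rho_i|$. Since $m$ and the $\rho_i$ do not depend on $\lambda$, we can fix $\lambda$ so small that both required estimates hold.

\smallskip
\emph{The diffeomorphism.} The set $J_k$ lies in
\[
V_k=Q_k\cap\{|u-k\lambda|<\lambda/2\}.
\]
The $V_k$ are pairwise disjoint, because $u$ maps them to disjoint intervals. Only finitely many are nonempty, and each of these is a product of open intervals in its chart, hence diffeomorphic to $\R^n$. As $K$ is nowhere dense, we can choose the identification $V_k\cong\R^n$ so that the unit ball misses $K$.

Now expand this ball by a compactly supported radial isotopy of $V_k$ until it contains $J_k$. Doing so in all nonempty $V_k$ simultaneously gives a diffeomorphism $\psi$ of $X$, isotopic to the identity, with $\psi(K)\cap J=\varnothing$. It moves points by less than $\delta$, so $\psi(K)\subset\Int L$. Thus $\psi(K)\subset W$.
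\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imm}]
Let $n=\dim M$. Take a Morse function on $M$ whose only local maximum is the puncture, together with a gradient-like vector field. The points flowing up to the puncture form an open cell $E\cong\R^n$, with the puncture at $0$. All other points lie in the cells of critical points of index $<n$. Hence the \emph{spine} $K=M\smallsetminus E$ is a compact nowhere dense subset of $X=M_*$. Let $U$ be an open neighbourhood of $K$ with compact closure in $X$.

Embed $M$ in the unit ball of some $\R^q$ and $N$ in some $\R^p$. Let $r\colon T\to N$ be the smooth retraction of an open tubular neighbourhood. The map $dr_{f(x)}\circ F_x=F_x$ is injective, and injectivity is an open condition. By compactness of $\overline U$ there is therefore an $\eta>0$ such that, for all $x\in U$, $y\in\R^p$ and linear $G\colon T_xX\to\R^p$,
\begin{equation}\label{eq:open}
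|y-f(x)|<\eta,\ \ |G-F_x|<\eta\quad\Longrightarrow\quad y\in T\text{ and }dr_y\circ G\text{ is injective}.
\end{equation}

Let $A(x)\colon\R^q\to\R^p$ be the orthogonal projection onto $T_xX$ followed by $F_x$, and put $b(x)=f(x)-A(x)x$. Apply Lemma~\ref{lem:flat} to $u=(A,b)\colon X\to\R^{pq+p}$ with $\eps=\eta/3$. We obtain $\psi$, $W$ and $v=(A',b')$. Define
\[
g\colon W\to\R^p,\qquad g(x)=A'(x)x+b'(x).
\]
For $x\in W$ and a unit vector $\xi\in T_xX$ we have
\begin{align*}
g(x)-f(x)&=\bigl(A'(x)-A(x)\bigr)x+\bigl(b'(x)-b(x)\bigr),\\
dg_x(\xi)-F_x(\xi)&=\bigl(A'(x)-A(x)\bigr)\xi+dA'_x(\xi)\,x+db'_x(\xi).
\end{align*}
Since $|x|\le1$, each of the five summands has norm $<\eta/3$. By \eqref{eq:open}, the map $r\circ g\colon W\to N$ is an immersion, and $r\circ((1-t)f+tg)$ is a homotopy from $f|_W$ to it.

It remains to move $M_*$ into $W$. The open set $\psi^{-1}(W)$ contains $K$, so its complement in $M$ is a compact subset of $E\cong\R^n$. It lies in the closed ball of some radius $R>0$ about $0$. Choose a diffeomorphism $\theta\colon(0,\infty)\to(R,\infty)$ that is the identity on $[R+1,\infty)$. The map $z\mapsto\theta(|z|)\,z/|z|$ on $E\smallsetminus\{0\}$ extends by the identity to an embedding $e\colon M_*\to M_*$. It has image in $\psi^{-1}(W)$ and is radially homotopic to the identity. Therefore
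\[
j=r\circ g\circ\psi\circ e\colon M_*\to N
\]
is an immersion, and $j\simeq f\circ\psi\circ e\simeq f$.
\end{proof}

\section{The criterion for $4$-manifolds}\label{sec:criterion}

Now let $M,N$ be closed connected $4$-manifolds. Fix handle decompositions with a single $0$-handle and view them as CW structures, with the puncture of $M$ inside a $4$-cell. Let $(C_*M,d_*^M)$ and $(C_*N,d_*^N)$ be the cellular chain complexes of the universal covers. Fix a cocycle representing $w_2(N)$ and regard it as an invariant homomorphism $\widehat w_2(N)\colon C_2N/\im d_3^N\to\Z/2$.

Given $\varphi\colon\pi_1M\to\pi_1N$, an additive map $h$ from a $\Z[\pi_1M]$-module to a $\Z[\pi_1N]$-module is \emph{$\varphi$-linear} if $h(\gamma a)=\varphi(\gamma)h(a)$ for all $\gamma\in\pi_1M$. The $1$-cells give generators of both groups. Writing the images under $\varphi$ of the generators of $\pi_1M$ as words in those of $\pi_1N$ defines a map of $1$-skeleta $M^{(1)}\to N^{(1)}$. We call the induced map $C_1M\to C_1N$ a \emph{choice of $C_1(\varphi)$}.

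\begin{thm}[{\cite[Theorem 3.2]{FKKT}}]\label{thm:main}
For every homomorphism $\varphi\colon\pi_1M\to\pi_1N$, the following conditions are equivalent.
\begin{enumerate}
\item $\varphi$ is induced by an immersion $j\colon M_*\imra N$.
\item $\varphi$ is induced by a map $f\colon M_*\to N$ with $f^*TN\cong TM_*$.
\item $\varphi$ is induced by a map $f\colon M_*\to N$ with $f^*w_i(N)=w_i(M)$ for $i=1,2$.
\item $\varphi$ is induced by a map $f_2\colon P_2M\to P_2N$ with $f_2^*w_i(N)=w_i(M)$ for $i=1,2$.
\item The orientation characters satisfy $w_1(N)\circ\varphi=w_1(M)$, and there are a choice of $C_1(\varphi)$ and a $\varphi$-linear map
\[
h\colon C_2M/\im d_3^M\to C_2N/\im d_3^N
\]
such that $d_2^N\circ h=C_1(\varphi)\circ d_2^M$ and $\widehat w_2(N)\circ h$ represents $w_2(M)$.
\end{enumerate}
\end{thm}

The equivalence of (1) and (4) is Theorem~\ref{thm:short}.

\begin{proof}
The Morse function of Section~\ref{sec:construction} shows that $M_*$ has the homotopy type of a complex of dimension at most $3$.

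(1)$\Rightarrow$(3): Take $f=j$, whose differential is an isomorphism $TM_*\cong j^*TN$.

(3)$\Rightarrow$(2): The first two Stiefel--Whitney classes of a tangent bundle are $w_1$ and $w_2+w_1^2$ in terms of the normal ones. So they agree for $TM_*$ and $f^*TN$. The map
\[
(w_1,w_2)\colon BO(4)\to K(\Z/2,1)\times K(\Z/2,2)
\]
is an isomorphism on $\pi_1$ and $\pi_2$, and $\pi_3BO(4)=\pi_2SO(4)=0$. It is thus $4$-connected, and hence injective on homotopy classes of maps from a $3$-complex. So the two bundles are isomorphic.

(2)$\Rightarrow$(1): Theorem~\ref{thm:imm} gives an immersion homotopic to $f$. The homotopy moves the image of the base point along a path in $N$. Compose the immersion with the end of an ambient isotopy of $N$ that drags this point back along the path. The resulting immersion induces $\varphi$.

(4)$\Rightarrow$(3): Since $P_2N$ is obtained from $N$ by attaching cells of dimension $\ge4$, cellular approximation deforms $f_2|_{M_*}$ into $N$.

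(3)$\Rightarrow$(5): Make $f$ cellular on $M^{(3)}$. Its chain map gives $C_1(\varphi)$ in degree $1$ and induces $h$ in degree $2$. The conditions on $w_1$ and $w_2$ restate those in (3).

(5)$\Rightarrow$(4): The map $M^{(1)}\to N^{(1)}$ defining $C_1(\varphi)$ extends to a cellular map $g\colon M^{(2)}\to N$, because $\varphi$ is a homomorphism. Choose one lift $\sigma$ to $\wt M$ of each $2$-cell, and use brackets for classes modulo $\im d_3$. The elements $h[\sigma]$ and $[g_*\sigma]$ have the same boundary, so
\[
h[\sigma]-[g_*\sigma]\in\ker d_2^N/\im d_3^N=H_2(\wt N)\cong\pi_2N
\]
by the Hurewicz theorem. Alter $g$ on each $2$-cell by adding a sphere in this class. Then $[g_*a]=h[a]$ for all $a\in C_2M$. For a $3$-cell $\tau$ of $\wt M$, the image of its attaching sphere represents $[g_*d_3^M\tau]=h[d_3^M\tau]=0$ in $H_2(\wt N)\cong\pi_2N$. Hence $g$ extends over $M^{(3)}$.

The remaining cells of $P_2M$ have dimension $\ge4$, and $\pi_k(P_2N)=0$ for $k\ge3$. So $g$ extends to a map $f_2\colon P_2M\to P_2N$. This map induces $\varphi$ and $h$, and therefore pulls back $w_i(N)$ to $w_i(M)$ for $i=1,2$.
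\end{proof}

\begin{rem}
Phillips' theorem is used twice more in \cite{FKKT}: for $3$-manifolds in Proposition~2.3, and with target $N_*$ in Lemma~3.3, which gives transitivity of $\le$. Both uses are special cases of Theorem~\ref{thm:imm}.
\end{rem}

\end{document}
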